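# Maximum Power of Fluctuation-Induced Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greatest power that an overdamped "information engine" can draw from a nonequilibrium bath is calculated, the maximum being taken over all potentials, couplings, frictions and numbers of internal variables. For a two-state bath it is found in closed form at any distance from equilibrium. For a Gaussian bath near equilibrium, with an arbitrary spectrum, the power per coupling channel is fixed by one functional of the spectrum, to within a factor which tends to one as channels are added. This functional is smaller than the negentropy flux unless the nonthermal spectrum is Lorentzian. In that case the best engines with one, two and $n\ge3$ channels convert the fractions $0.427$, $0.548$ and $1-1/n$ of the negentropy into work. These engines are constructed explicitly.

A system coupled to a nonequilibrium bath can lift a load without any external control, as many ratchet models have shown [1]. Millonas [2] derived such a model from a Hamiltonian for the subsystem and its baths, and calculated its current for white and for weakly colored noise. He identified it as an information engine, in which the negentropy of the bath allows thermal fluctuations to be turned into work. That theory concerns a given one-dimensional ratchet. It does not say how much work a given bath can be made to yield.

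Later work has approached this question from two sides. The second law bounds the power by the flux of negentropy [3], and Cocconi, Knight and Roberts [4] found the greatest power that a feedback controller can take from a hidden fluctuating force, if the cost of running the controller is ignored. On the other side, particular autonomous engines have been designed and improved [5]. Zhen and Pruessner [6] numerically optimized the current of a ratchet driven by two-state noise, and asked whether other passive devices could do better. Cocconi and Chen [7] included a measuring device in the engine, and found that its dissipation diverges as the ideal protocol is approached. To our knowledge the optimum over all autonomous overdamped engines has not been found for any of these baths.

Here we find this optimum within the microscopic framework of [2]. We prove upper bounds which hold for every engine, including the ratchet of [2] at any barrier height, and we construct engines which reach them. The limit is set by a kinetic constraint that thermodynamics does not contain: *an overdamped engine must divide its mobility between measuring the bath and working against the load.*

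We consider a subsystem with any finite number of coordinates $Q$. One of them, $X$, is the angle of a shaft carrying a constant load $L$. The subsystem is coupled to a thermal bath $\mathcal A$ at temperature $T$, and through $n$ channels to a nonequilibrium bath $\mathcal B$,

$$
\mathcal H=\frac M2\dot Q^2+U(Q)+LX+\mathcal H_{\mathcal A}+\mathcal H_{{\rm int}\,\mathcal A}
+\frac12\sum_{i=1}^n\sum_\alpha\Big[\dot Y_{i\alpha}^2+\omega_\alpha^2\Big(Y_{i\alpha}-\frac{cV_i(Q)}{\omega_\alpha^2}\Big)^2\Big].\tag{1}
$$

This is the Hamiltonian of [2] with several gross variables and $n$ independent copies of the oscillator bath, written in terms of the dressed potential $U$. Eliminating the oscillators as in [2] gives, in the overdamped limit,

$$
\Gamma\dot Q=F+\xi_{\mathcal A}+\sum_i\xi_ie_i,\qquad \Gamma=\Gamma_{\mathcal A}(Q)+\Gamma_{\mathcal B}\sum_ie_ie_i^{\mathsf T},\tag{2}
$$

where $F=-\nabla U-L\nabla X$ and $e_i=\nabla V_i$. The forces $\xi_i$ come from the free motion of the oscillators, so their statistics depend only on the preparation of $\mathcal B$. We use units in which $k_BT=\Gamma_{\mathcal B}=1$, and write $\xi_i=\sqrt2\,\dot W_i+\eta_i$, where $W_i$ is a Wiener process and $\eta_i$ is the nonthermal part. With the mobility $\mu=\Gamma^{-1}$, the small mass limit has the Itô form [8]

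$$
dQ=\Big[\mu\Big(F+\sum_i\eta_ie_i\Big)+\nabla\!\cdot\mu\Big]dt+\sqrt2\,\mu\sigma\,d\mathbf W.\tag{3}
$$

Here $\sigma=(\Gamma_{\mathcal A}^{1/2},e_1,\dots,e_n)$, and $\mathbf W$ consists of the Wiener processes of $\mathcal A$ followed by the $W_i$.

By an engine we mean any choice of the coordinates, of $L$, and of smooth $U$, $V_i$ and $\Gamma_{\mathcal A}\ge0$ with $\Gamma>0$. Each coordinate is periodic or confined. Only the gradient of $V_i$ need be periodic, so that additive as well as multiplicative noise is included. As usual we consider steady states which do not anticipate the noise, have a smooth positive density and smooth conditional moments, and allow integration by parts without boundary terms. The power is $P=L\langle\dot X\rangle$, and $P_{\max}$ is its supremum over all engines.

For forces and gradients we write $(u,v)=u^{\mathsf T}\mu v$ and $|u|^2=(u,u)$. The root mean square of any quantity is denoted by $\|\cdot\|$. The condition $\Gamma_{\mathcal A}\ge0$ is equivalent to the matrix inequality

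$$
\big[(e_i,e_j)\big]\le 1,\tag{4}
$$

which says that the engine cannot be more mobile than the friction of $\mathcal B$ allows.

We will treat two preparations of $\mathcal B$. In the *two-state bath*, $n=1$ and the thermal state is displaced by a random coherent amplitude, so that $\eta=\pm a$ independently of $W$. The unit of time is chosen so that $\langle\eta(t)\eta(0)\rangle=a^2e^{-|t|}$. This Markovian force also describes a run-and-tumble particle. In the *Gaussian bath* of [2], the mode of frequency $\omega$ has $\theta(\omega)$ times its equilibrium energy. Causal factorization of the spectrum gives

$$
\eta_i(t)=\sqrt2\int_{-\infty}^tk(t-t')\,dW_i(t'),\qquad \theta(\omega)=|1+\hat k(i\omega)|^2,\tag{5}
$$

where $\hat k(\lambda)=\int_0^\infty e^{-\lambda t}k(t)\,dt$, and $1+\hat k$ has no zeros in the right half plane. We assume that $k$ is integrable and square integrable, so that the highest modes are thermal. Both $\theta>1$ and $\theta<1$, the information sources and sinks of [2], are allowed.

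Let $p(Q)$ be the steady density, and let $m_i(Q)=\langle\eta_i|Q\rangle$ be the estimate of the bath force that is stored in the engine. The probability current is $p\mu\nu$, where $\nu=F+\sum_im_ie_i-\nabla\ln p$. Stationarity means that

$$
\langle(\nu,\nabla h)\rangle=0\tag{6}
$$

for every function $h(Q)$. Taking $h=U$ gives $P=-\langle(F,\nu)\rangle$. Taking $h=\ln p$ and completing the square then gives

$$
P=\Big\langle\Big(\nu,\sum_im_ie_i\Big)\Big\rangle-\|\nu\|^2\le\frac14\Big\|\sum_im_ie_i-\nabla\Psi\Big\|^2\tag{7}
$$

for any function $\Psi(Q)$. The subtraction of a gradient is familiar from the decomposition of entropy production [9].

With $\Psi=0$ we have $P\le\|m\|^2/4\le\|\eta\|^2/4$. For the Gaussian bath this reads $P\le n\dot I$, where

$$
\dot I=\frac12\int_0^\infty k^2\,dt=\int_0^\infty\frac{d\omega}{2\pi}\,(\theta-1-\ln\theta)\tag{8}
$$

is the relative entropy per unit time of $\xi_i$ with respect to thermal noise [10], that is, the negentropy flux per channel. This is the known bound [3,4] which we will sharpen.

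All of our optimal engines belong to one family. It has a confined "sensor" $z$ and a periodic "slide" $y$, each with $n$ components, and a shaft with $L=1$. We take $V=z+y$, $U=U(z)$, and

$$
\dot Q^{\mathsf T}\Gamma\dot Q=\dot z^{\mathsf T}w^{-1}\dot z+\dot y^{\mathsf T}(1-w)^{-1}\dot y+\delta^{-1}(\dot X-g^{\mathsf T}\dot y)^2,\tag{9}
$$

where $w(z)$ is a symmetric matrix with $0<w<1$. The last term is a friction gear of ratio $g(z)$ between the slide and the shaft. The mobilities of $z$ and $y$ are $w$ and $1-w$, so Eq. 4 holds. The sensor obeys a closed equation, and the $X$ component of Eq. 3 gives

$$
P=\langle g^{\mathsf T}(1-w)(\eta-g)\rangle-\delta .\tag{10}
$$

The slip $\delta$ can be made as small as we like and will be dropped.

We begin with the two-state bath, for which the problem can be solved completely. The conditional variance of $\eta$ is then $s=a^2-m^2$, a function of $m$ alone. Setting $d\langle\eta h(Q)\rangle/dt=0$ and integrating once by parts gives

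$$
\langle mh\rangle=\langle(m\nu+se-\nabla m,\nabla h)\rangle.\tag{11}
$$

If $h=\phi(m)$, then $m\nabla h$ is a gradient, and the term containing $\nu$ vanishes by Eq. 6. What remains is a constraint on $m$ in which the forces of the engine no longer appear.

To use it we need an elementary inequality. Let $|e|\le1$ and $\chi\ge0$, and set $\psi=r$ if $\chi\ge r^2$ and $\psi=\chi/r$ otherwise. Then for any vector $q$,

$$
|re-\psi q|^2+\chi\,(2e-q,q)\le\max(r^2,\chi).\tag{12}
$$

Indeed, the left side equals $\chi|e|^2-(\chi-r^2)|e-q|^2$ in the first case, and $r^2|e|^2-\chi(1-\chi/r^2)|q|^2$ in the second.

We apply Eq. 12 with $r=m$, $q=2\nabla m/s$ and $\chi=s^2\phi'/4$, for a nondecreasing $\phi$. Eq. 11 says that $\langle\chi(2e-q,q)\rangle=\langle m\phi\rangle$. Also $\psi q$ is a gradient, and may be used as $\nabla\Psi$ in Eq. 7. Every engine therefore obeys

$$
4P\le\sup_m\big[\max(m^2,s^2\phi'/4)-m\phi\big].\tag{13}
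$$

Now define

$$
R(m)=e^{2/(a^2-m^2)}\int_0^m\frac{4\,e^{-2/(a^2-u^2)}}{(a^2-u^2)^2}\,du,\tag{14}
$$

which solves $s^2R'/4=1+mR$. Take $\phi=KR$, where $K$ is the maximum of $m^2/(1+mR)$. The bracket in Eq. 13 is then identically $K$, so $4P\le K$. The divergence of $R$ at $\pm a$ is harmless. We may hold $\phi$ constant once $|\phi|$ reaches $a$, since beyond that point the bracket is negative.

To reach this bound we use Eq. 9 with an even function $w(z)$, and choose $U$ so that $wU'=w'+a^{-1}\sinh az$. The steady state of the sensor, up to normalization, is

$$
m=a\tanh\frac{az}2,\qquad p=\frac{2A}{ws},\qquad A=\exp\Big(-\int_0^z\frac{2m}{ws}\,dz'\Big).\tag{15}
$$

To verify this, note that the two stationary Fokker-Planck equations reduce to $p'/p=m-U'$ and $[pw(s-m')]'=-pm$. Both follow from $m'=s/2$ and $2m/s=a^{-1}\sinh az$. With $g=m/2$, Eq. 10 gives $P=\langle(1-w)m^2\rangle/4$.

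We now let $w\to1$ for $|z|<z_0$ and $w\to0$ for $|z|>z_0$, and put $m_0=m(z_0)$. Inside, $A\propto e^{-2/s}$, and the weight of $0<z<z_0$ is $A(z_0)R(m_0)$. Outside, the density collapses onto $z_0$, and since $A'=-pm$ its weight is $A(z_0)/m_0$. The engine thus works for a fraction $1/[1+m_0R(m_0)]$ of the time. Optimizing $z_0$ reproduces the upper bound, and *at any distance from equilibrium*

$$
\boxed{\;P_{\max}=\frac14\max_{0<m<a}\frac{m^2}{1+mR(m)}\;}\tag{16}
$$

For small $a$ the substitution $m=a^2r/2$ gives $P_{\max}\simeq K_1a^4/16$, with $K_1\approx0.4275$ as defined below. The feedback optimum [4] in this limit is $a^4/16$. For large $a$ the maximum lies at $s\simeq\sqrt2\,a$, where $mR\simeq2/s$, and $P_{\max}\simeq a^2/4-a/\sqrt2$.

We turn to the Gaussian bath near equilibrium. We set $k=\epsilon k_1$, with $k_1$ fixed but arbitrary, and let $\epsilon\to0$. The property of the bath which controls the power is

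$$
\Lambda=\sup_{\lambda>0}\lambda\,\hat k(\lambda)^2\simeq\sup_{\lambda>0}\frac{\lambda^3}{\pi^2}\Big[\int_0^\infty\frac{\theta(\omega)-1}{\lambda^2+\omega^2}\,d\omega\Big]^2,\tag{17}
$$

where the second form follows at leading order from the Poisson integral for $\hat k$. We will also need

$$
R_n(r)=r^{1-n}e^{r^2/2}\int_0^ru^{n-1}e^{-u^2/2}\,du=\sum_{j\ge0}\frac{r^{2j+1}}{n(n+2)\cdots(n+2j)},\tag{18}
$$

which solves $R_n'+[(n-1)/r-r]R_n=1$. We define

$$
K_n=\max_r\frac{r^2}{R_n'(r)}\quad(n=1,2),\qquad K_n=n-1\quad(n\ge3).\tag{19}
$$

The series shows that $R_n'/r^2$ is convex in $r^2$. It gives $K_1\approx0.4275$ at $r^2\approx1.32$, and $K_2\approx1.096$ at $r^2\approx1.63$. We will show that *for every spectrum*

$$
\boxed{\;K_n\Lambda-o(\epsilon^2)\le P_{\max}\le n\Lambda+o(\epsilon^2)\;}\tag{20}
$$

and that *for a Lorentzian spectrum the lower value is exact.* Since $K_n/n\to1$, the power per channel of a many-channel engine is precisely $\Lambda$.

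Consider first an equilibrium system, described by Eq. 3 with a potential force, $\eta=0$, and a Wiener process $\mathbf B^0$ in place of $\mathbf W$. Its generator $-\mathcal L$ is self-adjoint, with $\langle h_1\mathcal Lh_2\rangle=\langle(\nabla h_1,\nabla h_2)\rangle$. Let $Z_i=\sqrt2\int_{-\infty}^0k(-t)\,dB_i^0(t)$. For $t\le0$ the quantity $(e^{t\mathcal L}h)(Q(t))$ is a martingale, and the Itô isometry gives

$$
\langle Z_i\,h(Q(0))\rangle=2\langle(e_i,\nabla\hat k(\mathcal L)h)\rangle.\tag{21}
$$

The spectral theorem gives $\|\nabla\hat k(\mathcal L)h\|^2\le\Lambda\|h\|^2$. Together with Eq. 4 this implies

$$
\|\langle Z_i|Q(0)\rangle\|\le2\sqrt\Lambda.\tag{22}
$$

An engine which does work is not in equilibrium, but it cannot be far from it. If $P\ge0$, Eq. 7 gives $\|\nu\|\le\|m\|$. The total force in Eq. 3 is $\nabla\ln p+G$, where $G=\nu+\sum_i(\eta_i-m_i)e_i$. The two parts of $G$ are uncorrelated, so

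$$
\|G\|^2\le\|m\|^2+\|\eta-m\|^2=\|\eta\|^2=O(\epsilon^2).
$$

We absorb $G$ into the noise by setting $d\mathbf B=d\mathbf W+\sigma^{\mathsf T}\mu G\,dt/\sqrt2$. Eq. 3 then becomes the equation of an equilibrium system with potential $-\ln p$, driven by $\mathbf B$.

On the interval $[-\ell,0]$, with $\ell=1/\epsilon$, we compare this with the same equation driven by a true Wiener process $\mathbf B^0$, from the same initial density $p$. Adding a non-anticipating drift $\beta$ to a Wiener process produces a relative entropy of at most $\frac12\int\|\beta\|^2dt$ [11]. Here this is $\ell\|G\|^2/4=O(\epsilon)$, so by Pinsker's inequality the two laws differ by $O(\epsilon^{1/2})$ in total variation. Since $Q(0)$ has density $p$ in both, they can be coupled so that $Q(0)$ always agrees, and $\mathbf B=\mathbf B^0$ outside an event of probability $O(\epsilon^{1/2})$.

Now cut off $k$ at $t=\ell$, which changes $\eta_i$ and $\sqrt\Lambda$ by $o(\epsilon)$. Outside the exceptional event, $Z_i-\eta_i=\int_{-\ell}^0k(-t)(e_i,G)\,dt$, which has norm $O(\epsilon^2)$. The exceptional event contributes $O(\epsilon^{9/8})$ to $\|Z_i-\eta_i\|$ by Hölder's inequality, because both variables are Gaussian of size $\epsilon$. Hence Eq. 22 gives $\|m_i\|\le2\sqrt\Lambda+o(\epsilon)$, and no constant in these estimates depends on the engine. Since $P\le\|m\|^2/4$, this proves the upper bound in Eq. 20.

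For the lower bound we return to Eq. 9, and write $r=|z|$. Let $w$ have the eigenvalue $w_r(r)$ in the radial direction and the eigenvalue 1 in the transverse directions. (Multiplying $w$ by a constant just below 1 restores $w<1$, and changes the result arbitrarily little.) Choose $U=-\ln(r^{1-n}\rho)$, where the radial density $\rho$ solves

$$
(w_r\rho)'=[(n-1)/r-r]\,\rho .\tag{23}
$$

The equilibrium drift of the sensor is then exactly $-z$. Replacing $w(z)$ and $U(z)$ by $w(\sqrt\lambda z)$ and $U(\sqrt\lambda z)$ makes it $-\lambda z$. Thus $\mathcal Lz=\lambda z$, and Eq. 21 gives $\langle Z|z\rangle=2\lambda\hat k(\lambda)z$.

As $\epsilon\to0$ with the sensor fixed, the joint law of $z$ and $\eta/\epsilon$ tends to the equilibrium law of $z$ and $Z/\epsilon$. Moments converge as well, since the linear restoring drift bounds them uniformly. With $g=\lambda\hat k(\lambda)z$, Eq. 10 becomes

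$$
P=\lambda\,\hat k(\lambda)^2\,\langle r^2(1-w_r)\rangle_\rho+o(\epsilon^2).\tag{24}
$$

As before we let $w_r\to1$ for $r<r_0$ and $w_r\to0$ for $r>r_0$, where $r_0^2>n-1$. By Eq. 23 the interior has weight $\rho(r_0^-)R_n(r_0)$, and the exterior collapses onto a shell of weight $\rho(r_0^-)/[r_0-(n-1)/r_0]$. The average in Eq. 24 therefore tends to $r_0^2/R_n'(r_0)$. For $n=1,2$ we take the maximizing radius, and for $n\ge3$ we let $r_0^2\to n-1$, where $R_n'=1$. Optimizing $\lambda$ completes the proof of Eq. 20.

It remains to show that no engine does better when $k=\kappa e^{-t}$, with $|\kappa|=\epsilon$. In this case $\theta=1+(2\kappa+\kappa^2)/(1+\omega^2)$, $\Lambda=\dot I=\kappa^2/4$, and $d\eta=-\eta\,dt+\sqrt2\,\kappa\,dW$. For an arbitrary engine let $x=m/\kappa$, and let $v_{ij}$ be the conditional covariance of the standard normal vector $\eta/\kappa$. The analog of Eq. 11 is

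$$
\langle x_ih\rangle=\Big\langle\Big(x_i\nu+2e_i-\nabla x_i+\kappa\sum_jv_{ij}e_j,\ \nabla h\Big)\Big\rangle,\tag{25}
$$

where the term $2e_i$ comes from the noise shared by $\eta$ and $Q$. Gaussian moments bound $\|v\|$ by a constant, and the choice $h=x_i$ then bounds $\|\nabla x_i\|$ by a constant. The term containing $v$ is therefore $O(\kappa)$, uniformly over engines, whenever $h$ is a fixed Lipschitz function of $x$.

Now let $r=|x|$ and $e_r=\sum_ix_ie_i/r$. Take $h=\phi(r)x_i/r$, with $\phi(0)=0$ and $\phi'\ge0$, and sum over $i$. The terms containing $\nu$ vanish, because $\sum_ix_i\nabla(\phi x_i/r)=r\nabla\phi$ is a gradient. The Jacobian of the map $x\mapsto\phi x/r$ has the eigenvalue $\phi'$ radially and $\phi/r$ transversely. Since $(2e-q,q)\le1$ whenever $|e|\le1$, each transverse direction contributes at most $\phi/r$. Hence

$$
\langle r\phi\rangle\le\langle\phi'\,(2e_r-\nabla r,\nabla r)+(n-1)\phi/r\rangle+O(\kappa).
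$$

We have $\sum_im_ie_i=\kappa re_r$, so Eqs. 7 and 12, with $q=\nabla r$ and $\chi=\phi'$, give

$$
\frac P{\dot I}\le\sup_r\Big[\max(r^2,\phi')+\Big(\frac{n-1}r-r\Big)\phi\Big]+O(\kappa).\tag{26}
$$

We choose $\phi=\min(K_nR_n,r)$. Since $R_n/r$ is increasing, the two branches cross once, at some $r_*$. Eq. 18 gives $R_n(1)\le(n+2)/[n(n+1)]<1/K_n$, so $r_*>1$. For $r>r_*$ the bracket in Eq. 26 is therefore $n-1\le K_n$.

For $r<r_*$ the entry $\phi'$ in the maximum gives exactly $K_n$, by the differential equation for $R_n$. We need only check that the entry $r^2$ gives no more:

$$
r^2+[(n-1)/r-r]\,\phi\le K_n .
$$

For $n=1,2$ this is the inequality $r^2\le K_nR_n'$, which holds by Eq. 19. For $n\ge3$ the first three terms of Eq. 18 show that $K_nR_n>r$ at $r^2=n-1$. Thus $r_*^2<n-1$, and the inequality follows from $\phi\le r$. The supremum in Eq. 26 is $K_n$, and for the Lorentzian bath

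$$
\boxed{\;\lim_{\kappa\to0}\frac{P_{\max}}{n\dot I}=\frac{K_n}{n}=\begin{cases}0.427\ldots,&n=1,\\0.548\ldots,&n=2,\\1-1/n,&n\ge3.\end{cases}}\tag{27}
$$

The loss of at most one channel persists far from equilibrium. For $n\ge2$, restrict the sensor to the sphere $|z|^2=n-1$, let $w$ approach the projector onto its tangent space, and take $g=\kappa z/2$. For $n=2$ this engine is a caster: a rod trails behind the driven point, and its far end rolls along the direction of the rod and turns the shaft. The sensor obeys $dz=-z\,dt+w(\eta\,dt+\sqrt2\,dW)$. Since $wz=0$, the error $D=\eta-\kappa z$ obeys

$$
dD=-(1+\kappa w)D\,dt+\sqrt2\,\kappa(1-w)\,dW .
$$

The projector $1-w$ has rank one, so $\|D\|^2\le\kappa^2$ for any $\kappa>0$. Eq. 10 gives $P=(\|\eta\|^2-\|D\|^2)/4$, with $\|\eta\|^2=n\kappa^2$. Therefore

$$
(n-1)\dot I\le P_{\max}\le n\dot I\qquad\text{for all }\kappa>0.\tag{28}
$$

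These results make the analogy with Maxwell's demon quantitative. The sensor of Eq. 15 obeys $dz=(w\eta-a^{-1}\sinh az)\,dt+\sqrt{2w}\,dW'$, with $W'$ a Wiener process. This is Wonham's optimal filter [12], and $az$ is the logarithm of the odds that $\eta=+a$. Optimal filters have been used as demons before [4,13], but here the filter is a passive part of the engine at the ambient temperature. It is paid for in mobility, since the share $w$ given to the sensor is denied to the slide. The best one-channel engine measures until the odds reach a threshold, and then works until its knowledge has decayed. Similar threshold rules occur in the theory of optimal experimentation [14], and our function $\phi$ plays the part of the derivative of a Bellman function. With several channels the engine can work along its current estimate of the force while it measures in all the transverse directions.

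The results also identify which part of the negentropy is usable. The Schwarz inequality gives $\Lambda\le\dot I$, with equality only when $k$ is a single exponential. The reason is that an overdamped memory is made of relaxing modes, and must share its mobility among them. The loss can be almost complete. For a narrow spectral line, $k=\epsilon e^{-\Delta t}\cos\omega_0t$ with $\Delta\ll\omega_0$, we find $\Lambda/\dot I\simeq(3\sqrt3/2)\Delta/\omega_0$, and Eq. 20 shows that no overdamped engine, however elaborate, recovers the rest. On the other hand $\Lambda>0$ for every nonthermal spectrum, including those for which the linear measure $\int(\theta-1)\,d\omega$ used in [2] vanishes. To leading order a source and the corresponding sink have the same $\Lambda$.

Our maxima are suprema, approached as certain frictions become large, and we do not claim that a ratchet with a single coordinate reaches them. For a non-Lorentzian spectrum and a fixed number of channels, the coefficient between $K_n$ and $n$ in Eq. 20 remains to be determined. Engines with inertia, which can resonate with a spectral line, lie outside Eq. 3 and need a separate treatment.
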